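\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{dhef}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Regularized distance]%
{A regularized distance from the boundary\\ and sharp mean curvature comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Distance function, cut locus, mean convex domain,
Kulkarni--Pinkall metric, varifold, mean curvature flow}
\subjclass[2020]{Primary 53A07; Secondary 35D40, 49Q20, 53C42, 53E10}

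\begin{abstract}
Let $\Omega$ be a proper open subset of $\mathbb{R}^n$, and let $\phi$ be the
upper envelope of the functions $(r^2-|x-z|^2)/2r$ over all balls
$B_r(z)\subset\Omega$. This function is of class $C^{1,1}_{\rm loc}$ and is
comparable to the distance from $\partial\Omega$. We prove that it carries
every convex lower bound on the principal curvatures of $\partial\Omega$ to
the whole of $\Omega$, across the cut locus and in all directions. In
particular, the sum of the $p$ smallest curvatures is at least $h\geq0$ if and
only if $h\phi\leq p/2$ and the trace of $-D^2\phi$ on every $p$-plane is at
least $\frac h2(1+|D\phi|^2)/(1-h\phi/p)$. The set need not be smooth or
bounded. We deduce a sharp integral form of the comparison principle for the
mean curvature: every compact $p$-dimensional submanifold $\Sigma$ of such a
set satisfies $h^2|\Sigma|\leq\int_\Sigma|H|^2+2h\,|\partial\Sigma|$. The same
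inequality holds for varifolds. It gives a linear isoperimetric inequality
with constant $2/h$, the sharp bound $-\Delta_\Sigma+|H|^2/4\geq h^2/4$, and
the sharp rate at which area decays under mean curvature flow in $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}

The distance from the boundary is the usual means of carrying the geometry of
the boundary of a domain to its interior. It has been studied in connection
with Hamilton--Jacobi equations \cite{LN, MM}, Hardy inequalities \cite{LLL}
and minimal submanifolds \cite{Fo, GLMM, HL}. Crasta and Malusa \cite{CM}
showed that, for a bounded domain of class $C^2$ in a smooth Minkowski space,
the distance is of class $C^2$ outside a closed null set, the cut locus. They
also expressed integrals over the domain in terms of the principal curvatures
of the boundary.

This paper is concerned with integrals over submanifolds of the domain, in the
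Euclidean case. Let $\Omega\subset\R^n$ be an open set, let $d$ be the
distance from its complement, and let $1\leq p\leq n-1$. Suppose that the
principal curvatures $\kappa_1\leq\dots\leq\kappa_{n-1}$ of $\partial\Omega$
satisfy
\begin{equation}\label{f:hyp}
\kappa_1+\dots+\kappa_p\geq h\geq 0 .
\end{equation}
For $p=n-1$ this is a lower bound on the mean curvature. The classical
comparison principle states that the mean curvature vector of a closed
$p$-dimensional submanifold $\Sigma\subset\Omega$ satisfies $|H|\geq h$ at the
point of $\Sigma$ nearest to $\partial\Omega$ (see \cite{JT, Wh2}).

The function $d$ says little about the other points of $\Sigma$, for two
reasons. First, $\Sigma$ may lie in the cut locus. Second, the trace of $-D^2d$
is at least $h$ only on the $p$-planes orthogonal to $Dd$, and on the other
planes it can be negative. The usual remedy is to compose $d$ with a concave
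function. In this way Forstneri\v c \cite{Fo} constructed $p$-plurisubharmonic
defining functions for smooth bounded domains, and related barriers lead to
the maximum principles at infinity of \cite{GLMM}. These constructions depend
on further bounds on the curvatures, and they do not give sharp integral
estimates.

In a ball $B_r(z)$ both difficulties disappear if $d$ is replaced by
$(r^2-|x-z|^2)/2r$. We shall show that in every open set they disappear if $d$
is replaced by the envelope
\begin{equation}\label{f:phi}
\phi(x)=\sup_{z\in\Omega}\frac{d(z)^2-|x-z|^2}{2\,d(z)}\,,\qquad x\in\Omega .
\end{equation}
The metric $|dx|/\phi$ is the M\"obius invariant metric of Thurston and of
Kulkarni and Pinkall \cite{KP}. It is known that $\phi\in C^{1,1}_{\rm loc}$
and $d/2\leq\phi\leq d$. Our main result (Theorem~\ref{t:main}) is that
(\ref{f:hyp}) is \textsl{equivalent} to the bound $h\phi\leq p/2$ together
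with
\begin{equation}\label{f:mainin}
-\tr_P D^2\phi\;\geq\;\frac h2\;\frac{1+|D\phi|^2}{1-h\phi/p}
\qquad\textrm{a.e.\ in $\Omega$, for every $p$-plane $P$.}
\end{equation}
Equality holds at every point of a ball of radius $p/h$. The set $\Omega$ is
arbitrary, with (\ref{f:hyp}) understood in the viscosity sense. The theorem
covers all convex lower bounds on the principal curvatures (see
Corollary~\ref{c:convex}).

As a consequence we obtain an integral comparison principle. Every compact
$p$-dimensional submanifold $\Sigma$ immersed in $\Omega$ satisfies
\begin{equation}\label{f:intin}
h^2\,|\Sigma|\leq\int_\Sigma|H|^2+2h\,|\partial\Sigma| ,
\end{equation}
and so does every varifold with compact support (Theorem~\ref{t:var} and
Corollary~\ref{c:sub}). On a closed submanifold, then, the inequality
$|H|\geq h$ holds in quadratic mean, and not only at one point. We also prove
that $-\Delta_\Sigma+|H|^2/4\geq h^2/4$ on every submanifold, and that a closed
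submanifold of $\Omega$ moving by mean curvature loses area, in proportion, at
least as fast as the sphere of mean curvature $h$ (Theorem~\ref{t:mcf}).
These three statements are sharp.

Integral estimates of this kind are classical when $\Omega$ is a ball, where
they follow by integrating $\Delta_\Sigma|x|^2$ (see \cite{BZ, Ch}). They
extend to domains for which a function with bounded gradient and suitably
positive Hessian is given \cite{Ra}. White \cite{Wh1} characterized the
compact ambient spaces in which a linear isoperimetric inequality holds, with
a constant that depends on the space and is not explicit. Under
(\ref{f:hyp}) with $h>0$ we obtain the constant $2/h$, whatever the dimension,
size and topology of $\Omega$. In a ball the constant is $1/h$, but
Example~\ref{e:und} shows that $1/h$ fails for varifolds in general. To our
knowledge, (\ref{f:mainin}) and (\ref{f:intin}) are new even for smooth bounded
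domains in $\R^3$.

The proof compares $\phi(x)$ with a function of $x$ and of at most $n+1$
boundary points. Its outline is that of the theorem of Alvarez, Lasry and Lions
on convex envelopes \cite{ALL}. As in Andrews' non-collapsing estimate
\cite{An}, directions at two points are matched by the reflection that
exchanges the points. The key fact is that, in the relevant directions, these
reflections move the whole configuration by a homothety, along which the
comparison function is affine. The argument uses inversions, so it is
Euclidean. We do not obtain a counterpart of (\ref{f:mainin}) for the general
gauges of \cite{CM}, and we do not know whether one exists.

\section{Notation and Preliminaries}

\subsection{Basic notation}
Throughout the paper $n\geq2$, and $\Omega\subset\R^n$ is a nonempty open set
whose complement $S=\R^n\setminus\Omega$ is nonempty. We set
$d(x)=\min_{y\in S}|x-y|$. For a symmetric matrix $X$ we write
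$X[v]=\pscal{Xv}{v}$, and we denote by $X|_T$ and $\tr_TX$ the restriction of
this quadratic form to a subspace $T$ and its trace.

We fix weights
\begin{equation}\label{f:c}
c_1\geq\dots\geq c_{n-1}\geq0,\qquad c_1+\dots+c_{n-1}=1 .
\end{equation}
If $X$ is a quadratic form on $\R^n$ or on a hyperplane, with eigenvalues
$\lambda_1\leq\lambda_2\leq\cdots$, we define
\begin{equation}\label{f:F}
F(X)=\sum_{j=1}^{n-1}c_j\lambda_j
=\min\Big\{\sum_{j=1}^{n-1}c_jX[w_j];\ w_1,\dots,w_{n-1}\
\textrm{orthonormal}\Big\}.
\end{equation}
The second equality follows from Ky Fan's principle and summation by parts.
Thus $F$ is concave and monotone, $F(X+tI)=F(X)+t$, and $F(X)\leq F(X|_T)$ for
every hyperplane $T$. When $c_1=\dots=c_p=1/p$ we write $F_p$. In that case
$pF_p(X)$ is the least trace of $X$ on a $p$-plane.

The inversion $J(z)=2z/|z|^2$ is an involution of $\R^n\setminus\{0\}$. It
satisfies
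\begin{equation}\label{f:J}
|J(z)-J(z')|=\frac{2|z-z'|}{|z|\,|z'|}\,,\qquad
DJ(z)=\frac{2}{|z|^2}\,R_z ,
\end{equation}
where $R_zv=v-\pscal{v}{J(z)}z$ is the reflection in $z^\perp$.

\subsection{Differential geometry}
Principal curvatures are taken with respect to the inward normal, so that they
are positive for a ball. The mean curvature vector $H$ of a submanifold
$\Sigma$ is the trace of its second fundamental form, and $|\Sigma|$ is its
volume.

A $p$-\textsl{varifold} $V$ is a Radon measure on the set of pairs $(x,P)$,
where $x\in\R^n$ and $P$ is a $p$-dimensional subspace (see \cite{Si}). Its
projection on $\R^n$ is denoted by $\|V\|$, and its first variation along a
vector field $X$ is $\delta V(X)=\int\tr_PDX\,dV$. We shall consider varifolds
with compact support such that
\begin{equation}\label{f:dV}
\delta V(X)=-\int\pscal{H}{X}\,d\|V\|+\int\pscal{X}{d\omega},
\end{equation}
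where $H\in L^2(\|V\|;\R^n)$ and $\omega$ is a finite vector measure. We do not
require $\omega$ to be singular, so $H=0$ is always a possible choice. For a
compact submanifold, (\ref{f:dV}) is the divergence theorem, and $\omega$ is
the conormal measure on the boundary.

\subsection{Convex geometry}
Every nonempty compact set $K\subset\R^n$ lies in a unique closed ball of least
radius, and we denote this radius by $\rad K$. A closed ball containing $K$ is
the least one if and only if its center belongs to the convex hull of the
points of $K$ on its boundary. If $u_i\in K$, $\theta_i\geq0$ and
$\sum_i\theta_i=1$, then
\begin{equation}\label{f:var}
(\rad K)^2\geq\min_{z\in\R^n}\sum_i\theta_i|u_i-z|^2
=\frac12\sum_{i,j}\theta_i\theta_j|u_i-u_j|^2 .
\end{equation}

\subsection{Nonsmooth analysis}
Let $A\subset\R^n$ be closed. A pair $(b,X)$ is a \textsl{jet} of $A$ at
$y\in A$ if
\[
\pscal{b}{z}+\tfrac12X[z]\geq o(|z|^2)\qquad\textrm{as $z\to0$, $y+z\in A$.}
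\]
A \textsl{limiting jet} at $y$ is a limit of jets at points of $A$ converging
to $y$. The following is the theorem on sums \cite[Theorem~3.2]{CIL}, applied
to the zero function on each set.

\begin{theorem}\label{t:sums}
Let $A_1,\dots,A_N\subset\R^n$ be closed, and let $\Psi$ be of class $C^2$ near
a point $\hat y$ at which its restriction to $A_1\times\dots\times A_N$ has a
local minimum. Then for every $\eps>0$ there are symmetric matrices $X_i$ such
that $(D_{y_i}\Psi(\hat y),X_i)$ is a limiting jet of $A_i$ at $\hat y_i$, and
\[
\sum_iX_i[v_i]\leq D^2\Psi(\hat y)[v]+\eps|v|^2
\qquad\textrm{for every $v=(v_1,\dots,v_N)$.}
\]
\end{theorem}

\section{Regularized distance from the boundary}

In this section we describe $\phi$ in terms of finitely many boundary points
and compute the derivatives that will be needed later. No assumption is made on
the curvature of $\partial\Omega$.

Let $\Q$ be the set of polynomials $q$ such that, for some $a\geq0$,
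\[
D^2q=-aI,\qquad |Dq|^2+2aq=1 .
\]
The first condition makes $|Dq|^2+2aq$ constant, so the second need only be
checked at one point. If $a=1/r>0$, then $q=(r^2-|x-z|^2)/2r$ for some $z$. If
$a=0$, then $q$ is the signed distance from a hyperplane.

\begin{dhef}[Regularized distance]
For $x\in\Omega$ we set
\[
\phi(x)=\sup\{q(x);\ q\in\Q,\ q\leq0\ \textrm{on}\ S\},
\]
and we set $\phi=0$ on $S$.
\end{dhef}

This agrees with (\ref{f:phi}), because $(r^2-|x-z|^2)/2r$ increases with $r$
and a half space is an increasing union of balls. The facts in
Lemma~\ref{l:rad} and Proposition~\ref{p:c11} are known (see \cite{KP}, and
\cite{HMM} for the plane). We prove them because the proofs introduce the
objects used later.

\begin{lemma}\label{l:rad}
For $x\in\Omega$, let $S_x$ be the compact set $J(S-x)\cup\{0\}$. Then
\begin{equation}\label{f:rad}
\phi(x)=\frac1{\rad S_x}\,,\qquad \frac{d(x)}2\leq\phi(x)\leq d(x).
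\end{equation}
The supremum defining $\phi(x)$ is attained by a unique $q_x\in\Q$, and the
least ball containing $S_x$ has center $-Dq_x(x)/\phi(x)$.
\end{lemma}

\begin{proof}
Given $s>0$ and $\xi\in\R^n$, put $a=(1-|\xi|^2)/2s$ and
$q(y)=s+\pscal{\xi}{y-x}-\frac a2|y-x|^2$. Expanding the square gives
\begin{equation}\label{f:id}
|s\,J(y-x)+\xi|^2=1+\frac{4s\,q(y)}{|y-x|^2}\,,\qquad y\neq x .
\end{equation}
Also, $a\geq0$ if and only if $|\xi|\leq1$. Hence $q$ belongs to $\Q$ and is
nonpositive on $S$ exactly when $S_x$ lies in the closed ball with center
$-\xi/s$ and radius $1/s$. This proves everything except the bounds. These
follow because $S_x$ contains the origin and $\max_{S_x}|u|=2/d(x)$.
\end{proof}

Fix $x\in\Omega$, and write
\begin{equation}\label{f:data}
q=q_x,\quad s=\phi(x),\quad\xi=Dq(x),\quad D^2q=-aI,\quad
\beta=\frac{1+|\xi|^2}2=1-as .
\end{equation}
By Carath\'eodory's theorem there are affinely independent points
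$u_0,\dots,u_m\in S_x$, with $1\leq m\leq n$, and weights $\theta_i>0$ with sum
$1$, such that the vectors $e_i=su_i+\xi$ satisfy
\begin{equation}\label{f:e}
|e_i|=1,\qquad\sum_{i=0}^m\theta_ie_i=0 .
\end{equation}
These vectors span a subspace $E$ of dimension $m$.

Let $\mathcal I=\{i;\ u_i\neq0\}$. At most one index is missing from
$\mathcal I$, and if one is missing then $|\xi|=1$ and $a=0$. For
$i\in\mathcal I$ we set
\[
z_i=J(u_i),\quad y_i=x+z_i\in S,\quad R_i=R_{z_i},\quad
\mu_i=\frac{2s^2\theta_i}{|z_i|^2}=\frac{\theta_i}2\,|e_i-\xi|^2 .
\]
By (\ref{f:id}) we have $q(y_i)=0$. Moreover
\begin{equation}\label{f:mu}
\sum_{i\in\mathcal I}\mu_i=\beta,\qquad
R_ie_i=\xi-\frac{2s+2\pscal{\xi}{z_i}}{|z_i|^2}\,z_i=\xi-az_i=Dq(y_i),
\end{equation}
where the first identity comes from (\ref{f:e}).

We now let the points move. For $x'$ near $x$ and $y_i'$ near $y_i$, put
$u_i'=J(y_i'-x')$ if $i\in\mathcal I$ and $u_i'=0$ otherwise, and define
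\begin{equation}\label{f:Theta}
\Theta(x',y')=\frac1{\rad\{u_0',\dots,u_m'\}}\,,\qquad
W(x',y')=\frac12\sum_{i,j=0}^m\theta_i\theta_j|u_i'-u_j'|^2 .
\end{equation}
The circumcenter of the simplex $u_0,\dots,u_m$, taken in its affine hull, is
the relative interior point $-\xi/s$. Under small perturbations the
circumcenter moves smoothly and stays in the simplex, so it remains the center
of the least ball. Hence $\Theta$ is smooth near $(x,y)$. From (\ref{f:rad})
and (\ref{f:var}) we get
\begin{equation}\label{f:upper}
\phi(x')\leq\Theta(x',y')\quad\textrm{if all $y_i'\in S$},\qquad
\Theta\leq W^{-1/2}\quad\textrm{near $(x,y)$},
\end{equation}
and both are equalities at $(x,y)$.

\begin{prop}\label{p:c11}
The function $\phi$ is of class $C^{1,1}_{\rm loc}$ in $\Omega$, and
$D\phi(x)=Dq_x(x)$. In particular $|D\phi|\leq1$.
\end{prop}

\begin{proof}
We have $q\leq\phi\leq W(\cdot,y)^{-1/2}$ on $B_s(x)$, with equality at $x$,
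and $a\leq1/2s$. Since $W(x,y)=s^{-2}$ and $|z_i|\geq s$, the Hessian of
$W(\cdot,y)^{-1/2}$ is bounded by $C/s$ on $B_{s/C}(x)$, where $C$ depends only
on $n$. Therefore
\[
|\phi(x')-\phi(x)-\pscal{\xi}{x'-x}|\leq\frac Cs\,|x'-x|^2
\qquad\textrm{for $|x'-x|<s/C$.}
\]
This holds at every $x\in\Omega$ with $s\geq d(x)/2$. So $\phi$ is locally both
semiconvex and semiconcave, and hence of class $C^{1,1}_{\rm loc}$ (see
\cite{CaSi}).
\end{proof}

\begin{lemma}\label{l:ker}
If $D\phi$ is differentiable at $x$, then $-D^2\phi(x)\leq aI$, and
$-D^2\phi(x)\,w=aw$ for every $w\in E$.
\end{lemma}

\begin{proof}
The inequality holds because $\phi-q$ has a minimum at $x$. Fix $i$, keep
$y'=y$, and consider the maps
\[
G(x')=\phi(x')\,u_i'+D\phi(x'),\qquad
\widetilde G(x')=q(x')\,u_i'+Dq(x').
\]
Both take the value $e_i$ at $x$. We have $|G|\leq1$ by Lemma~\ref{l:rad} and
Proposition~\ref{p:c11}. We also have $|\widetilde G|\equiv1$. For
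$i\in\mathcal I$ this is (\ref{f:id}) at the point $x'$, and otherwise it
follows from $a=0$. Hence the derivatives of both maps at $x$ take values in
$e_i^\perp$. Their difference is the symmetric matrix $D^2\phi(x)+aI$, which
therefore annihilates $e_i$.
\end{proof}

The next lemma is the main computation of the paper.

\begin{lemma}\label{l:der}
At the point $(x,y)$ the following hold.
\begin{itemize}
\item[(i)] $D_{y_i}\Theta=-\mu_iR_ie_i$ for every $i\in\mathcal I$.
\item[(ii)] For every unit vector $v\in E^\perp$ and every $\tau\in\R$,
\[
D^2\Theta\big[(v,(\tau R_iv)_{i\in\mathcal I})\big]\leq\frac\beta s\,(1-\tau)^2 .
\]
\item[(iii)] For every $i\in\mathcal I$ and every unit vector
$w\in E\cap e_i^\perp$,
\[
D^2_{y_iy_i}\Theta\,[R_iw]=a\mu_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{f:upper}), $\Theta$ and $W^{-1/2}$ have the same gradient at $(x,y)$,
and $D^2\Theta\leq D^2(W^{-1/2})$ there.

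(i) The gradient of $W$ with respect to $u_i'$ is $2\theta_ie_i/s$. By
(\ref{f:J}),
\[
D_{y_i}(W^{-1/2})=-\frac{s^3}2\cdot\frac2{|z_i|^2}\,R_i\,\frac{2\theta_ie_i}s
=-\mu_iR_ie_i .
\]

(ii) Put $\sigma=\pscal{v}{\xi}/s$. Since $v\perp e_i$, we have
$\pscal{v}{u_i}=-\sigma$ for all $i=0,\dots,m$. Thus $R_iv=v+\sigma z_i$, with
the same $\sigma$ for every $i\in\mathcal I$. Along the path $x'=x+tv$,
$y_i'=y_i+t\tau R_iv$ we therefore have
\[
y_i'-x'=\ell\,(z_i-\eta v),\qquad
\ell=1+t\tau\sigma,\quad\eta=\frac{t(1-\tau)}\ell .
\]
(For $\tau=1$ the configuration is only translated and dilated.) Moreover
\[
|z_i-\eta v|^2=|z_i|^2\,b_i,\qquad
b_i=1+\eta\sigma+\tfrac14\eta^2|u_i|^2 .
\]
By (\ref{f:J}),
\[
|u_i'-u_j'|^2=\frac{|u_i-u_j|^2}{\ell^2\,b_i\,b_j}\,.
\]
This formula also holds if $u_j=0$, because then $\sigma=0$ and $b_j=1$. Now
$\ell(1+\eta\sigma)=1+t\sigma$, and (\ref{f:e}) gives
\[
\sum_j\theta_j|u_i-u_j|^2=\frac2{s^2}\quad\textrm{for every $i$},\qquad
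\sum_i\theta_i|u_i|^2=\frac{2\beta}{s^2}\,.
\]
It follows that
\[
W=\frac1{s^2(1+t\sigma)^2}\Big(1-\frac{\beta\eta^2}{s^2}\Big)+O(t^3),
\]
and hence
\[
W^{-1/2}=s(1+t\sigma)+\frac{\beta(1-\tau)^2}{2s}\,t^2+O(t^3).
\]

(iii) Replace $u_i$ by $u_i(t)=(e_i\cos t+w\sin t-\xi)/s$, and leave $x$ and the
other points fixed. This does not change the affine hull of the simplex or its
circumscribed sphere. Hence $\Theta\equiv s$ along the curve
$\gamma(t)=x+J(u_i(t))$, and $q(\gamma)\equiv0$ by (\ref{f:id}). After
rescaling $t$ we have $\dot\gamma(0)=R_iw$. Differentiating $q(\gamma)=0$ twice
and using (\ref{f:mu}), we get $\pscal{R_ie_i}{\ddot\gamma(0)}=a$.
Differentiating $\Theta=s$ twice and using (i), we get
$D^2_{y_iy_i}\Theta[R_iw]-\mu_ia=0$.
\end{proof}

\section{Curvature bounds}

\begin{dhef}[Lower curvature bound]\label{d:curv}
Let $k\in\R$. We say that $\Omega$ has \textsl{$F$-curvature at least $k$} if
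\begin{equation}\label{f:visc}
F\big(D^2g(y)|_{Dg(y)^\perp}\big)\geq k\,|Dg(y)|
\end{equation}
whenever $g$ is of class $C^2$ near $y\in S$, the restriction $g|_S$ has a
local minimum at $y$, and $Dg(y)\neq0$.
\end{dhef}

\begin{remark}\label{r:curv}
If $\Omega$ is of class $C^2$, the definition means that
$\sum_jc_j\kappa_j\geq k$ on $\partial\Omega$. Indeed, for every $g$ as above,
the tangential part of $D^2g/|Dg|$ dominates the second fundamental form, and
equality holds when $-g$ is the signed distance. In particular, (\ref{f:hyp})
says that $\Omega$ has $F_p$-curvature at least $h/p$.

For a general $\Omega$, testing with $g=\pscal{b}{z}+\frac12(X+\eps I)[z]$ and
passing to the limit shows that $F(X|_{b^\perp})\geq k|b|$ for every limiting
jet $(b,X)$ of $S$ with $b\neq0$. Testing with $g=\frac12|\cdot-z|^2$,
$z\in\Omega$, shows that $k\,d(z)\leq1$. Hence $k\phi\leq1/2$ by (\ref{f:phi}).
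\end{remark}

\begin{theorem}[Hessian of $\phi$]\label{t:main}
Let $k\in\R$. The set $\Omega$ has $F$-curvature at least $k$ if and only if
$k\phi\leq1/2$ and
\begin{equation}\label{f:main}
F(-D^2\phi)\geq\frac k2\;\frac{1+|D\phi|^2}{1-k\phi}
\qquad\textrm{almost everywhere in $\Omega$.}
\end{equation}
In that case the inequality holds at every point where $D\phi$ is
differentiable.
\end{theorem}

\begin{proof}
Assume that $\Omega$ has $F$-curvature at least $k$. Then $k\phi\leq1/2$ by
Remark~\ref{r:curv}. Let $x$ be a point where $D\phi$ is differentiable, put
$M=-D^2\phi(x)$, and use the notation of the previous section.

By Lemma~\ref{l:ker}, $E^\perp$ has an orthonormal basis $v_1,\dots,v_{n-m}$ of
eigenvectors of $M$, with eigenvalues $\lambda_1\leq\dots\leq\lambda_{n-m}\leq a$.
The remaining eigenvalues are $\lambda_j=a$, $j>n-m$. For $i\in\mathcal I$ put
$w_{ij}=v_j$ if $j\leq n-m$, and let $w_{ij}$, $n-m<j\leq n-1$, be an
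orthonormal basis of $E\cap e_i^\perp$. Then
$R_iw_{i1},\dots,R_iw_{i,n-1}$ is an orthonormal basis of $(R_ie_i)^\perp$.

Fix $\eps>0$. The polynomial
\[
\chi(x')=s+\pscal{\xi}{x'-x}-\tfrac12(M+\eps I)[x'-x]
\]
lies below $\phi$ near $x$. By (\ref{f:upper}), the restriction of
$\Psi=\Theta-\chi$ to $\R^n\times S^{\mathcal I}$ has a local minimum at
$(x,y)$. We apply Theorem~\ref{t:sums}. The matrix belonging to the factor
$\R^n$ is nonnegative and can be discarded. We obtain matrices $X_i$,
$i\in\mathcal I$, such that
\begin{equation}\label{f:sums}
\sum_iX_i[\zeta_i]\leq D^2\Theta[(v,\zeta)]+M[v]+2\eps\,(|v|^2+|\zeta|^2)
\end{equation}
for all $v\in\R^n$ and $\zeta=(\zeta_i)_{i\in\mathcal I}$. By
Lemma~\ref{l:der}(i), each pair $(-\mu_iR_ie_i,X_i)$ is a limiting jet of $S$.
Remark~\ref{r:curv} and (\ref{f:F}) then give
\begin{equation}\label{f:low}
k\mu_i\leq\sum_{j=1}^{n-1}c_j\,X_i[R_iw_{ij}],\qquad i\in\mathcal I .
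\end{equation}

We claim that, for every fixed $\tau\in\R$ and every $j=1,\dots,n-1$,
\begin{equation}\label{f:up}
\tau^2\sum_iX_i[R_iw_{ij}]\leq\frac\beta s\,(1-\tau)^2+\lambda_j+O(\eps).
\end{equation}
For $j\leq n-m$, take $v=v_j$ and $\zeta_i=\tau R_iv_j$ in (\ref{f:sums}), and
use Lemma~\ref{l:der}(ii). For $j>n-m$, take $v=0$ and let
$\zeta_i=R_iw_{ij}$ be the only nonzero component of $\zeta$.
Lemma~\ref{l:der}(iii) gives $X_i[R_iw_{ij}]\leq a\mu_i+2\eps$. By
(\ref{f:mu}), the left side of (\ref{f:up}) is then at most
$\tau^2a\beta+O(\eps)$. Since $as=1-\beta$,
\[
\frac\beta s\,(1-\tau)^2+a-\tau^2a\beta=\frac{(1-\beta\tau)^2}s\geq0,
\]
and (\ref{f:up}) follows in this case too.

Multiply (\ref{f:up}) by $c_j$ and sum over $j$. Using (\ref{f:low}) and
(\ref{f:mu}), and letting $\eps\to0$, we find
\[
F(M)\geq\beta\Big(k\tau^2-\frac{(1-\tau)^2}s\Big).
\]
The choice $\tau=1/(1-ks)$ gives $F(M)\geq k\beta/(1-ks)$, which is
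(\ref{f:main}) at $x$.

Conversely, assume that $k\phi\leq1/2$ and that (\ref{f:main}) holds. Denote
its right side by $G$, which is a continuous function. Since $F$ is concave,
$F(-D^2(\phi*\varrho))\geq G*\varrho$ for every mollifier $\varrho$. Passing to
the limit in the usual way, we get
\begin{equation}\label{f:touch}
F(-D^2\chi(x))\geq G(x)
\end{equation}
whenever $\chi\in C^2$ and $\phi-\chi$ has a local minimum at $x\in\Omega$.

Let $g$ and $y$ be as in Definition~\ref{d:curv}, with $g(y)=0$ and
$|Dg(y)|=1$, and put $T=Dg(y)^\perp$. We may assume that $g$ is smooth, after
replacing it by its second order Taylor polynomial plus a small multiple of
$|\cdot-y|^2$. Near $y$, the set $\{g<0\}$ is contained in $\Omega$. Let
$\delta$ be the signed distance from $\{g=0\}$, positive where $g<0$. Then
$-D^2\delta(y)|_T=D^2g(y)|_T$. Using inner tangent balls of a small fixed
radius $r$, we see that $\phi\geq\delta-\delta^2/2r$ on
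$N=\{g\leq0\}\cap\overline B_\rho(y)$ for some $\rho>0$. For $\eps,\eta>0$ let
\[
\chi=(1+\eps)\,\delta-\frac{\delta^2}{2r}-\eta\,|\cdot-y|^2 .
\]
On the inner normal at $y$ we have $\phi\leq d\leq\delta$. So the minimum of
$\phi-\chi$ on $N$ is negative, and a minimum point $x_\eps$ satisfies
\[
\eta\,|x_\eps-y|^2<\eps\,\delta(x_\eps)\leq\eps\,|x_\eps-y| .
\]
Hence $x_\eps\to y$ as $\eps\to0$, and $x_\eps$ is interior to $N$ for small
$\eps$. Since $D\phi(x_\eps)=D\chi(x_\eps)$, we have $G(x_\eps)\to k$. Applying
(\ref{f:touch}) at $x_\eps$, restricting to $T$ and passing to the limit, we
obtain $F(D^2g(y)|_T)+2\eta\geq k$. As $\eta$ is arbitrary, (\ref{f:visc})
holds.
\end{proof}

\begin{example}[Balls]
If $\Omega=B_r(0)$ and $k=1/r$, then $\phi=(r^2-|x|^2)/2r$. Both sides of
(\ref{f:main}) equal $k$ at every point.
\end{example}

\begin{cor}\label{c:convex}
Let $\mathcal K\subset\R^{n-1}$ be closed, convex and invariant under
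permutations of the coordinates, with
$\mathcal K+[0,\infty)^{n-1}\subset\mathcal K$. Let $\Omega$ be of class $C^2$,
with $(\kappa_1,\dots,\kappa_{n-1})\in\mathcal K$ on $\partial\Omega$. Then the
$n-1$ smallest eigenvalues of $-D^2\phi$ satisfy
\[
(\lambda_1,\dots,\lambda_{n-1})\in\frac{1+|D\phi|^2}2\;\mathcal K
\qquad\textrm{almost everywhere in $\Omega$.}
\]
\end{cor}

\begin{proof}
The set $\mathcal K$ is an intersection of half spaces with nonnegative normal
vectors. By symmetry, it is defined by a family of conditions
$\sum_jc_j\kappa_j\geq k$ on the increasingly ordered coordinates, with $c$ as
in (\ref{f:c}). Apply Theorem~\ref{t:main} to each of them at the points where
$D\phi$ is differentiable, and note that $k/(1-k\phi)\geq k$.
\end{proof}

\begin{remark}[A metric of positive curvature]
Let $k>0$ and $\psi=1-k\phi$, so that $\frac12\leq\psi\leq1$. Inequality
(\ref{f:main}) can be written as
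\[
F\big(\psi\,D^2\psi-\tfrac12|D\psi|^2I\big)\geq\tfrac12k^2 .
\]
For $n\geq3$, the matrix on the left is the Schouten endomorphism of the metric
$\psi^{-2}|dx|^2$. For instance, every open subset of $\R^3$ whose boundary has
$\kappa_1+\kappa_2\geq2$ carries an explicit conformal metric of class
$C^{1,1}_{\rm loc}$, with lengths within a factor $2$ of the Euclidean ones,
whose sectional curvatures are at least $1$ almost everywhere.
\end{remark}

\section{Submanifolds of $\Omega$}

For the rest of the paper we fix $p\in\{1,\dots,n-1\}$ and $h>0$, and we assume
that
\begin{equation}\label{f:ass}
\Omega\ \textrm{has $F_p$-curvature at least}\ k=h/p .
\end{equation}
We write $\psi=1-k\phi$. By (\ref{f:rad}) and Theorem~\ref{t:main},
$\frac12\leq\psi\leq1-kd/2$, and
\begin{equation}\label{f:trP}
-\tr_PD^2\phi\geq G:=\frac h{2\psi}\,(1+|D\phi|^2)
\end{equation}
almost everywhere in $\Omega$, for all $p$-planes $P$.

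\begin{theorem}[Integral comparison]\label{t:var}
Let $V$ be a $p$-varifold with compact support in $\Omega$ satisfying
$(\ref{f:dV})$. Then
\begin{equation}\label{f:int}
h^2\int\frac{d\|V\|}\psi\leq\int\psi\,|H|^2\,d\|V\|+2h\,|\omega|(\Omega).
\end{equation}
In particular, the total mass of $V$ and the total variation of $\delta V$
satisfy
\begin{equation}\label{f:lin}
\|V\|(\Omega)\leq\frac2h\,\|\delta V\|(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi_\eps$ and $G_\eps$ be mollifications of $\phi$ and $G$. For a fixed
$P$ the left side of (\ref{f:trP}) is linear in $\phi$. Hence
$-\tr_PD^2\phi_\eps\geq G_\eps$ for every $P$ and at every point near the
support of $V$. Take $X=-D\phi_\eps$ in (\ref{f:dV}). Since $G_\eps\to G$ and
$D\phi_\eps\to D\phi$ uniformly on the support, and $|D\phi|\leq1$, we get
\[
\int\frac h{2\psi}\,(1+|D\phi|^2)\,d\|V\|
\leq\int|H|\,|D\phi|\,d\|V\|+|\omega|(\Omega).
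\]
Now use
\[
|H|\,|D\phi|\leq\frac h{2\psi}\,|D\phi|^2+\frac\psi{2h}\,|H|^2 .
\]
The terms containing $|D\phi|^2$ cancel, and (\ref{f:int}) follows. The choice
$H=0$, $\omega=\delta V$ gives (\ref{f:lin}).
\end{proof}

\begin{cor}\label{c:sub}
Let $\Sigma$ be a $p$-dimensional manifold immersed in $\Omega$ by a map of
class $C^2$. If $\Omega$ is of class $C^2$, the immersion may take values in
$\overline\Omega$.
\begin{itemize}
\item[(i)] If $\Sigma$ is compact, then
$h^2|\Sigma|\leq\int_\Sigma|H|^2+2h\,|\partial\Sigma|$.
\item[(ii)] If $\Sigma$ has no boundary, then for every $f\in C^1_c(\Sigma)$
\[
\int_\Sigma\Big(|\nabla f|^2+\frac{|H|^2}4f^2\Big)\geq\frac{h^2}4\int_\Sigma f^2 .
\]
Here $\Sigma$ need not be complete or properly immersed.
\item[(iii)] If $\Sigma$ is closed and $\Omega$ is of class $C^2$, then
$\int_\Sigma|H|^2=h^2|\Sigma|$ if and only if $\Sigma\subset\partial\Omega$ and
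$|H|\equiv h$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose first that $\Sigma\subset\Omega$. For (i), apply Theorem~\ref{t:var} to
the varifold defined by $\Sigma$. For (ii), apply it to $\Sigma$ with
multiplicity $f^2$. This varifold satisfies (\ref{f:dV}) with $\omega=0$ and
with $H+2\nabla f/f$ in place of $H$, and $\nabla f\perp H$. Where sheets of
the immersion overlap, these vectors are averaged, which does not increase the
right side of (\ref{f:int}).

Now let $\Omega$ be of class $C^2$ and $\Sigma\subset\overline\Omega$. Choose a
smooth field $Y$ that points strictly inward on $\partial\Omega$. For small
$t>0$, the map $x\mapsto x+tY(x)$ moves any given compact part of $\Sigma$ into
$\Omega$. Letting $t\to0$ gives (\ref{f:int}) for $\Sigma$, and hence (i) and
(ii).

If equality holds in (iii), then (\ref{f:int}) forces $\psi=1$ on $\Sigma$, that
is, $\Sigma\subset\partial\Omega$. The component of $H$ along the inward normal
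is then the trace on $T\Sigma$ of the second fundamental form of
$\partial\Omega$. Thus $|H|\geq h$ everywhere, and so $|H|\equiv h$. The
converse is clear.
\end{proof}

\begin{remark}
Let $p=n-1$. The constant in (ii) is optimal for every $\Omega$ whose boundary
is smooth and has constant mean curvature $h$ and polynomial volume growth. This
includes balls, cylinders, solid unduloids and triply periodic domains. To see
it, take $\Sigma=\partial\Omega$ and let $f$ run through cutoff functions
with $\int|\nabla f|^2/\int f^2\to0$.
\end{remark}

\begin{remark}
If $\Sigma\subset\Omega$ has $|H|\leq h$, then (\ref{f:trP}) and the same
mollification give, in the weak sense,
\[
-\Delta_\Sigma\phi\geq G-h\,|D\phi|\geq\frac h2\Big(\frac1\psi-\psi\Big)
\geq\frac{h^2}p\,\phi .
\]
So one function, comparable to $d$, is superharmonic on all such submanifolds.
This remark also holds for $h=0$.
\end{remark}

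In a ball of radius $p/h$, the field $X=x$ gives (\ref{f:lin}) with the
constant $1/h$. The next example shows that this constant is not valid in
general. For varifolds, then, the quadratic mean of $|H|$ cannot be replaced by
its mean in the sharp comparison. We do not know the best constant in
(\ref{f:lin}).

\begin{example}[Unduloid]\label{e:und}
Let $n=3$ and $p=h=2$. In cylindrical coordinates, let
$\Omega=\{r<\varrho(z)\}$ be bounded by an unduloid with profile $\Gamma$.
Denote by $\kappa'$ the principal curvature along the parallels and by
$\kappa''$ the curvature of $\Gamma$, so that $\kappa'+\kappa''=2$. At a maximum
point of $\varrho$ we have $\frac12<\varrho<1$ and $\kappa'=1/\varrho$. Hence
$0<\kappa''<\kappa'$ there, and so $\kappa'^2+\kappa''^2<2\kappa'$. We can
therefore choose a constant $\mu$ and a short arc of $\Gamma$ on which
\[
r\,(\kappa'^2+\kappa''^2)<\mu\kappa',\qquad\mu<2r .
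\]

Move $\Gamma$ inward by $\eps f$, where $f\geq0$ is a smooth bump function
supported in this arc and repeated periodically. Let $\Gamma_\eps$ be the new
profile, $\Sigma_\eps$ its surface of revolution, and $D_\eps$ the plane region
between $\Gamma_\eps$ and $\Gamma$. Let $V$ be the sum of $\Sigma_\eps$ and of
$\mu$ times the integral, over $[0,2\pi]$, of the rotations of $D_\eps$.

Along $\Gamma_\eps$, the first variation of $D_\eps$ is opposite in direction
to that of $\Sigma_\eps$. Since $\mu<2r$, it is the smaller of the two when
$\eps$ is small. Thus, over one period,
\[
\|\delta V\|=\int_{\Sigma_\eps}|H|+2\pi\mu\,(|\Gamma|-|\Gamma_\eps|),\qquad
\|V\|=|\Sigma_\eps|+2\pi\mu\,|D_\eps| .
\]
The first variation formulas for total mean curvature, area and length give
\[
\|\delta V\|-2\|V\|
=2\pi\eps\int_\Gamma f\,\big(r(\kappa'^2+\kappa''^2)-\mu\kappa'\big)+o(\eps)<0 .
\]
Restricting $V$ to many periods adds only a bounded boundary term. So there is
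a varifold with compact support in $\overline\Omega$ and
$\|\delta V\|<2\|V\|$. Its support lies in the open set
$\{r<\varrho(z)+\eta\}$, whose boundary has mean curvature at least
$2-O(\eta)$. For small $\eta>0$ this violates (\ref{f:lin}) with $1/h$ in place
of $2/h$.
\end{example}

\section{An application to mean curvature flow}

The classical comparison principle bounds the time for which a mean curvature
flow can exist in $\Omega$. Theorem~\ref{t:var} also bounds its area at every
earlier time. We keep assumption (\ref{f:ass}).

\begin{theorem}[Decay of area]\label{t:mcf}
Let $\Sigma_t$, $0\leq t<T$, be a smooth family of closed immersed
$p$-dimensional submanifolds of $\R^n$ moving with velocity $H$, and suppose
that $\Sigma_0\subset\Omega$. Then $T\leq p/2h^2$ and
\begin{equation}\label{f:mcf}
|\Sigma_t|\leq\Big(1-\frac{2h^2t}p\Big)^{p/2}\,|\Sigma_0|,\qquad 0\leq t<T .
\end{equation}
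\end{theorem}

The round $p$-sphere of initial radius $p/h$ gives equality in (\ref{f:mcf}).
It is a limit of spheres contained in the ball of radius $p/h$, so the estimate
is sharp. For the proof we need the standard curvature bound for inner parallel
sets, in the form of Definition~\ref{d:curv}.

\begin{lemma}\label{l:par}
If $\delta>0$ and $\Omega_\delta=\{d>\delta\}$ is nonempty, then $k\delta<1$ and
$\Omega_\delta$ has $F_p$-curvature at least $k/(1-k\delta)$.
\end{lemma}

\begin{proof}
The bound $k\delta<1$ follows from Remark~\ref{r:curv}. Suppose that the
restriction of $g$ to $\{d\leq\delta\}$ has a local minimum at $x$, with
$|Dg(x)|=1$. Then $d(x)=\delta$. Let $y=x+\delta e$ be a nearest point of $S$.
Since $\overline B_\delta(y)\subset\{d\leq\delta\}$, we have $Dg(x)=e$. Denote
by $z'$ the projection of $z$ on $e^\perp$, and set
\[
\tilde g(y+z)=g\Big(y+z-\delta\,\frac{e+kz'}{|e+kz'|}\Big).
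\]
Then $\tilde g|_S$ has a local minimum at $y$, $D\tilde g(y)=e$, and
\[
D^2\tilde g(y)|_{e^\perp}=(1-k\delta)^2\,D^2g(x)|_{e^\perp}+\delta k^2I .
\]
By (\ref{f:visc}), $(1-k\delta)^2F_p(D^2g(x)|_{e^\perp})\geq k(1-k\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mcf}]
The function $\delta(t)=\min_{\Sigma_t}d$ is locally Lipschitz, and
$\delta(0)>0$. Let $t>0$ be a time at which it is positive and differentiable.
Choose $x\in\Sigma_t$ and $y=x+\delta e\in S$ with $|e|=1$, where
$\delta=\delta(t)$. The vector $e$ is normal to $\Sigma_t$ at $x$. At all nearby
times $\delta$ is at most the distance from $y$ to the moving point $x$, with
equality at time $t$. Hence $\dot\delta(t)=-\pscal{H(x)}{e}$.

Fix $0<\delta_1<\delta$ and a small $\eps>0$. Translate a small piece of
$\Sigma_t$ around $x$ by $(\delta-\delta_1-\eps)e$, and let $g$ be the distance
from the translated piece. On that piece $d\geq\delta_1+\eps$, so $g\geq\eps$ on
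$\{d\leq\delta_1\}$. Equality holds at $x_1=x+(\delta-\delta_1)e$, where $g$ is
smooth and $Dg=e$. By Lemma~\ref{l:par},
\[
\tr_{T_x\Sigma_t}D^2g(x_1)\geq\frac h{1-k\delta_1}\,.
\]
As $\eps\to0$ the left side tends to $-\pscal{H(x)}{e}$. Letting
$\delta_1\to\delta$, we obtain $(1-k\delta)\,\dot\delta\geq h$. It follows that
$\delta$ stays positive and that
\[
0\leq(1-k\delta(t))^2<1-2hkt=1-\frac{2h^2t}p\,.
\]
In particular $T\leq p/2h^2$.

Finally, apply Corollary~\ref{c:sub}(i) to $\Sigma_t$ in $\Omega_{\delta_1}$,
and let $\delta_1\to\delta(t)$. This gives
\[
\frac{d}{dt}|\Sigma_t|=-\int_{\Sigma_t}|H|^2
\leq-\frac{h^2}{1-2h^2t/p}\,|\Sigma_t| ,
\]
and (\ref{f:mcf}) follows by integration.
\end{proof}

\end{document}
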